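\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ri}{\operatorname{ri}}

\begin{document}
\title[Exact diagonals of normal operators]{Exact diagonals of normal operators and the multivariate carpenter theorem}
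\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagonals of an arbitrary normal operator with respect to an arbitrary MASA in a II$_1$ factor with separable predual. Majorization describes the diagonals of the closed unitary orbit precisely when the operator is diagonalizable or has collinear spectrum. In general there is one further obstruction, an integrality condition in the type I part of a relative commutant. We also obtain exact solutions for type III factors and for continuous MASAs in $\B(\H)$. The proofs rest on an exact multivariate carpenter theorem, which removes the approximation from a theorem of Kennedy and Skoufranis and proves a conjecture of Massey and Ravichandran.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the exact form of the Schur-Horn problem for normal operators. Let $\A$ be a maximal abelian self-adjoint subalgebra (MASA) of a von Neumann algebra $\fM$, and let $E:\fM\to\A$ be a conditional expectation, which plays the role of the diagonal. In a II$_1$ factor, $E$ will always be the expectation preserving the tracial state $\tau$. Write $\O(N)$ for the norm closure of the unitary orbit of $N$.

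\begin{problem}[Schur-Horn]\label{prob}
Given a normal operator $N\in\fM$, describe the sets
\[
\D_\A(N)=\{E(U^*NU)\mid U\in\fM\text{ unitary}\}\quad\text{and}\quad E(\O(N)).
\]
\end{problem}

These sets have the same norm closure. The second is the one considered by Arveson and Kadison \cite{AK}, and in a II$_1$ factor it depends only on the distribution $\nu_N=\tau(\chi_{(\cdot)}(N))$ of $N$.

For self-adjoint matrices the answer is majorization, by the theorem of Schur \cite{S} and Horn \cite{H}. Ravichandran \cite{R}, following work including \cite{BR,DFHS}, proved that majorization also describes $E(\O(N))$ for self-adjoint $N$ in a II$_1$ factor. For normal operators, Kennedy and Skoufranis \cite{KS} described the \emph{closure} of $\D_\A(N)$ in a range of factors by means of an approximate multivariate carpenter theorem. Independently, Massey and Ravichandran \cite{MR} showed that in a II$_1$ factor this closure is always given by joint majorization, and they obtained exact solutions when both $N$ and the diagonal have finite spectrum. They also showed by example that the exact statement fails in general, and left open the nature of the obstructions.

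We solve Problem \ref{prob} in II$_1$ factors with separable predual. Identify $(\A,\tau)$ with $L^\infty(X,\mu)$. A \emph{kernel} for $A\in\A$ is a measurable family $\rho=(\rho_x)_{x\in X}$ of probability measures on a compact subset of $\bC$ such that $\rho_x$ has barycentre $A(x)$. It is a kernel for $(A,N)$ if in addition $\int\rho_x\,d\mu(x)=\nu_N$. Such a kernel exists exactly when $A$ is majorized by $N$, written $A\prec N$. We call $N$ \emph{diagonalizable} if $\nu_N$ is purely atomic. Our first result says when majorization is the whole answer.

\begin{thm}\label{thm:dichotomy}
Let $\A$ be a MASA in a II$_1$ factor $\fM$ with separable predual, and let $N\in\fM$ be normal.
\begin{enumerate}
\item $\D_\A(N)=\{A\in\A\mid A\prec N\}$ if and only if $N$ is diagonalizable.
\item $E(\O(N))=\{A\in\A\mid A\prec N\}$ if and only if $N$ is diagonalizable or $\sigma(N)$ lies on a line.
\end{enumerate}
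The same statements hold for finite tuples of commuting self-adjoint operators.
\end{thm}

For the remaining operators, the answer depends on the position of $\A$ in $\fM$. Given a kernel $\rho$, let $X_j(\rho)$ be the set of $x$ for which the affine hull of $\supp\rho_x$ has dimension $j\in\{0,1,2\}$. For $x\in X_1(\rho)$, denote this line by $L(x)$. Countably many lines are attained on sets of positive measure; let $Y(\rho)$ be what is left of $X_1(\rho)$ when these sets are removed. Let $P_\rho\in\A$ be the projection corresponding to $X_0(\rho)\cup Y(\rho)$. Let $\L_\rho\subseteq\A P_\rho$ be generated by $L^\infty(X_0(\rho))$ and the bounded Borel functions of $L$ on $Y(\rho)$, and consider the central decomposition
\[
\fN_\rho:=\L_\rho'\cap P_\rho\fM P_\rho=\int_Z^\oplus\fN_z\,dz.
\]
The centre of $\fN_\rho$ lies in $\A P_\rho$, so there is a quotient map $X_0(\rho)\cup Y(\rho)\to Z$. We write $\rho_z$ for the conditional average of $\rho_x$ over the fibre above $z$.

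\begin{thm}\label{thm:main}
Let $\A$ be a MASA in a II$_1$ factor $\fM$ with separable predual, let $N\in\fM$ be normal, and let $A\in\A$.
\begin{enumerate}
\item $A\in\D_\A(N)$ if and only if there are a kernel $\rho$ for $(A,N)$ and a unitary conjugate $N'$ of $N$ commuting with $P_\rho$, such that $N'P_\rho$ belongs to $\fN_\rho$ and has distribution $\rho_z$ in almost every factor $\fN_z$.
\item $A\in E(\O(N))$ if and only if there is a kernel $\rho$ for $(A,N)$ such that, for every $n$ and almost every $z$ with $\fN_z\cong\M_n(\bC)$, the measure $\rho_z$ is an average of $n$ point masses.
\end{enumerate}
\end{thm}

In particular, $A\in\D_\A(N)$ as soon as there is a kernel for $(A,N)$ whose measures have non-collinear supports. The unsolved problem for normal matrices (cf.\ \cite{A}) does not intervene, because the matrices that occur in the fibres have collinear spectrum.

In infinite factors we obtain the following exact counterparts of results in \cite{KS}. For a point $w$ of a compact convex set, $F(w)$ denotes the smallest face containing $w$.

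\begin{thm}\label{thm:infinite}
Let $N\in\fM$ be normal and let $A\in\A$.
\begin{enumerate}
\item Suppose $\fM=\B(\H)$ with $\H$ separable, and $\A$ is continuous. Then $A\in E(\O(N))$ if and only if $\sigma(A)\subseteq\conv\sigma_e(N)$.
\item Suppose $\fM$ is a $\sigma$-finite factor of type III and $E$ is normal. Put $K=\conv\sigma(N)$. Then $A\in E(\O(N))$ if and only if $\sigma(A)\subseteq K$ and, for every open set $G$ meeting $\sigma(N)$, the spectral projection of $A$ for $\{w\in K\mid F(w)\cap\sigma(N)\cap G\neq\emptyset\}$ is non-zero.
\end{enumerate}
\end{thm}

Underlying these results is an exact version of \cite[Theorem 1.4]{KS}.

\begin{thm}[Multivariate Carpenter Theorem]\label{thm:carpenter}
Let $\A$ be a diffuse MASA in a factor $\fM$ with conditional expectation $E$. Suppose that $\fM$ is $\sigma$-finite or that $E$ is normal. If $A_1,\ldots,A_n\in\A$ are positive with sum $I$, then there are pairwise orthogonal projections $P_1,\ldots,P_n\in\fM$ such that
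\begin{enumerate}
\item $\sum_kP_k=I$,
\item $E(P_k)=A_k$ for all $k$, and
\item $\tau(P_k)=\tau(A_k)$ for all $k$ and every normal trace $\tau$ on $\fM$.
\end{enumerate}
\end{thm}

This covers every case of the approximate theorem except the discrete MASA of $\B(\H)$, where the exact statement fails already for $n=2$ \cite{K}. It implies the multivariable carpenter conjecture of \cite{MR} (Corollary \ref{cor:MR}). We do not treat Problem \ref{prob} for the discrete MASA, and in type II$_\infty$ we treat only finite spectrum.

Several ideas are borrowed. The strategy of iterating partial solutions is Ravichandran's \cite{R}; here it is carried out for non-commuting tuples, with the help of an averaging theorem of Wen, Fang and Yao \cite{WFY}. In $\B(\H)$, exact diagonals were obtained from Bourin's pinching theorem \cite{B} by Bourin and Lee \cite{BL}, who showed that $A\in\D_\A(N)$ when $\sigma(A)$ lies in the interior of $\conv\sigma_e(N)$. M\"uller and Tomilov \cite{MT} extended such results to tuples, and the $\B(\H)$ case of Theorem \ref{thm:carpenter} should be regarded as a variant of theirs. Kernels are martingale couplings, and our use of a maximal one follows De March and Touzi \cite{DT}. We also mention the recent carpenter theorem of Bisch and C\'aceres \cite{BC} for a single projection and a subfactor.

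Section \ref{sec:background} fixes terminology and records three lemmas. Section \ref{sec:carpenter} proves Theorem \ref{thm:carpenter}, and Section \ref{sec:SH} proves the Schur-Horn theorems.

\section{Background and Preliminaries}\label{sec:background}

A \emph{partition of unity} is a countable family of positive operators with sum $I$. A \emph{partition} of a projection $R$ is a family of pairwise orthogonal projections with sum $R$. Tuples are $d$-tuples of self-adjoint operators, and operations on them are performed entrywise. Normal operators are identified with commuting pairs. We write $\ri$ for relative interior.

We call a tuple $A$ in $\A$ a \emph{pinching} of a tuple $T$ if there is a partition $(R_\alpha)$ of $I$ in $\A$ such that $R_\alpha TR_\alpha=AR_\alpha$ for all $\alpha$. In this case $E(T)=A$ for every conditional expectation $E$, normal or not, because $E(T)R_\alpha=E(R_\alpha TR_\alpha)$.

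Suppose $\fM$ is a II$_1$ factor and $N$ is a commuting tuple. Then $\O(N)$ consists of the commuting tuples with joint distribution $\nu_N$. Kernels for tuples are defined as in the introduction, with $\bR^d$ in place of $\bC$. In \cite{MR}, $A\prec N$ means that $A=\Phi(N)$ for a unital positive trace-preserving map $\Phi$ on $\fM$. This agrees with our usage: the map $f\mapsto E(\Phi(f(N)))$ on $C(\sigma(N))$ is given by a kernel, and conversely a kernel composed with the expectation onto $W^*(N)$ gives such a $\Phi$.

If $E(N)=A$, we call the kernel $\pi$ defined by $E(f(N))(x)=\int f\,d\pi_x$ the \emph{spectral kernel} of $N$. For bounded Borel functions $f_i$ and $B_i\in\A$, expanding the square gives
\begin{equation}\label{eq:isometry}
\Big\|\sum_{i=1}^rf_i(N)B_i\Big\|_2^2=\int_X\int\Big|\sum_{i=1}^rf_i(w)B_i(x)\Big|^2d\pi_x(w)\,d\mu(x).
\end{equation}

The first lemma is a variant of Lyapunov's theorem in the form of \cite{DWW}. The proof is Lindenstrauss's extreme point argument \cite{L}.

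\begin{lem}\label{lem:lyapunov}
Let $\B$ be a diffuse abelian von Neumann algebra with a faithful normal finite trace $\tau$, and let $\varphi_1,\ldots,\varphi_r$ be normal functionals on $\B$. Let $(B_i)$ be a partition of unity in $\B$, and let $(y_i)$ be a bounded family in $\bR^d$. Then there is a partition of unity $(B_i')$ with
\[
\tau(B_i')=\tau(B_i),\qquad\varphi_l(B_i')=\varphi_l(B_i),\qquad\sum_iy_iB_i'=\sum_iy_iB_i,
\]
such that at almost every point at most $d+1$ of the $B_i'$ are non-zero. In particular, taking $d=0$, the first two conditions can be met by projections.
\end{lem}
\begin{proof}
The partitions of unity satisfying the three conditions form a non-empty convex set. The first condition makes the series converge in $L^1$ uniformly over this set, so the set is compact in the product of the weak$^*$ topologies. Let $(B_i')$ be an extreme point. If the conclusion fails, then some $d+2$ of the $B_i'$ are bounded below on a non-zero projection $R$. Choose real numbers $c_i$, not all zero and supported on these indices, with $\sum c_i=0$ and $\sum c_iy_i=0$. As $\B R$ is infinite-dimensional, it contains a non-zero self-adjoint $G$ annihilated by $\tau$ and all $\varphi_l$. For small $t>0$ both families $(B_i'\pm tc_iG)$ lie in the set, a contradiction.
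\end{proof}

The next lemma is due to Wen, Fang and Yao \cite{WFY}, who obtain a finite partition. The countable version is enough for us and has a quick proof.

\begin{lem}\label{lem:WFY}
Given $T_1,\ldots,T_d$ in a II$_1$ factor, there is a partition $(F_\alpha)$ of $I$ with $F_\alpha T_kF_\alpha=\tau(T_k)F_\alpha$ for all $\alpha$ and $k$.
\end{lem}
\begin{proof}
We may assume that the $T_k$ are self-adjoint of trace zero, and we use induction on $d$, the case $d=0$ being trivial. It suffices to find one non-zero projection $F$ with $FT_kF=0$ for all $k$. Indeed, the compressions to the complement of an orthogonal family of such projections again have trace zero, so a maximal family has sum $I$.

Take a partition into non-zero projections $F_\alpha$ that works for $T_1,\ldots,T_{d-1}$. If some $F_\alpha T_dF_\alpha$ vanishes, we are done. Otherwise, since $\sum_\alpha\tau(F_\alpha T_dF_\alpha)=0$, there are $c>0$ and non-zero projections $F_\pm$, each dominated by some $F_\alpha$, with $\pm F_\pm T_dF_\pm\geq cF_\pm$. Shrink $F_+$ so that $(d+1)\tau(F_+)<\tau(F_-)$. We can then shrink $F_-$ to a non-zero projection orthogonal to the ranges of $F_+,T_1F_+,\ldots,T_dF_+$. After shrinking once more, there is $W$ with $W^*W=F_+$ and $WW^*=F_-$. Taking inverses in the corner of $F_+$, put
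\[
V=(F_+T_dF_+)^{-1/2}+W(-W^*T_dW)^{-1/2}.
\]
Then $V\ne0$ and $V^*T_kV=0$ for all $k$. Let $F$ be the range projection of $V$.
\end{proof}

Finally, we recall a standard fact about exponential families.

\begin{lem}\label{lem:tilt}
Let $\alpha$ be a compactly supported probability measure on $\bR^d$ and let $b\in\ri\conv\supp\alpha$. There is a unique probability measure of the form $e^\ell\alpha$, with $\ell$ affine, that has barycentre $b$. It is a Borel function of $(\alpha,b)$.
\end{lem}
\begin{proof}
On the span of $\supp\alpha-b$, the function $\lambda\mapsto\int e^{\langle\lambda,w-b\rangle}d\alpha(w)$ is strictly convex and tends to infinity. It therefore has exactly one critical point, and critical points correspond to the measures in question. The dependence is Borel because its graph is Borel.
\end{proof}

\section{Multivariate Carpenter Theorem}\label{sec:carpenter}

We will show that the tuple $(A_k)$ in Theorem \ref{thm:carpenter} is a pinching of $(P_k)$. Finite and infinite corners require different arguments.

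\subsection{Type II$_1$ factors}

In this subsection $\A$ is a MASA in a II$_1$ factor $\fM$. We fix a $d$-tuple $A$ in $\A$ and a $d$-tuple $T$ in $\fM$. The entries of $T$ need not commute. This generality is needed because compression destroys commutativity.

\begin{defn}
Let $R\in\A$ and $Q\in\fM$ be projections. A \emph{scheme} for $(R,Q)$ is a countable family of triples $(B_i,H_i,y_i)$, where the $B_i\in\A$ are positive with sum $R$, the $H_i\in\fM$ are positive and pairwise commuting with sum $Q$, and the $y_i\in\bR^d$ satisfy
\[
\tau(H_i)=\tau(B_i),\qquad\tau(H_iT)=\tau(H_i)y_i,\qquad\sum_iy_iB_i=AR.
\]
We discard triples with $H_i=0$, so that the $y_i$ are bounded.
\end{defn}

The next lemma solves a fixed proportion of the problem and leaves a problem of the same kind.

\begin{lem}\label{lem:step}
Suppose there is a scheme for $(R,Q)$. Then there are a projection $R'\leq R$ in $\A$ with $\tau(R')=\tau(R)/(2d+3)$ and a partial isometry $V\in\fM$ with $V^*V=R'$ and $VV^*\leq Q$, such that
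\begin{enumerate}
\item $R_\alpha V^*TVR_\alpha=AR_\alpha$ for some partition $(R_\alpha)$ of $R'$ in $\A$, and
\item there is a scheme for $(R-R',Q-VV^*)$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: reduction to a balanced scheme.} By Lemma \ref{lem:lyapunov} we may assume that at almost every point at most $d+1$ of the $B_i$ are non-zero. Hence $R$ has a countable partition into non-zero projections $R_c\in\A$ of the following kind. On $R_c$, the non-zero $B_i$ are those indexed by a set $J$ of size $m+1\leq d+1$, and there are a probability vector $(a_i)_{i\in J}$ and $\epsilon>0$ with
\[
a_i\geq\epsilon\quad\text{and}\quad\|(B_i-a_i)R_c\|\leq\frac{\epsilon}{2d+2}\qquad(i\in J).
\]
Here $J$, $m$, $a$ and $\epsilon$ depend on $c$; rational choices of $a$ and $\epsilon$ suffice to cover $R$. For $i,j\in J$ put
\[
B_{c,j}=\Big(\frac1{m+1}+\frac{B_j-a_j}{\epsilon}\Big)R_c,\qquad\gamma_{ij}=a_i+\epsilon\Big(\delta_{ij}-\frac1{m+1}\Big).
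\]
Then $B_{c,j}\geq R_c/(2d+2)$ and $\sum_jB_{c,j}=R_c$. Moreover $\gamma_{ij}\geq0$, $\sum_i\gamma_{ij}=1$ and $\sum_j\gamma_{ij}B_{c,j}=B_iR_c$. Define
\[
y_{c,j}=\sum_{i\in J}\gamma_{ij}y_i,\qquad H_{c,j}=\tau(B_{c,j})\sum_{i\in J}\gamma_{ij}\frac{H_i}{\tau(H_i)}.
\]
We have $\sum_{c,j}H_{c,j}=\sum_{c,i}\tau(B_iR_c)H_i/\tau(H_i)=Q$, and it follows that the triples $(B_{c,j},H_{c,j},y_{c,j})$ form a scheme for $(R,Q)$. By Lemma \ref{lem:lyapunov}, applied in a MASA of $Q\fM Q$ containing the $H_i$, we can replace the $H_{c,j}$ by projections $Q_{c,j}$. For each $c$ we then have a scheme for $(R_c,\sum_jQ_{c,j})$.

The conclusion of the lemma is preserved under countable orthogonal sums. We may therefore assume that the scheme is $(B_j,Q_j,y_j)_{j=0}^m$, where the $Q_j$ are projections and $B_j\geq R/(2d+2)$.

\emph{Step 2: construction of $V$.} Choose $R'\leq R$ in $\A$ with the required trace. Since $\tau(R')\leq\tau(Q_j)$, Lemma \ref{lem:lyapunov} in a MASA of $Q_j\fM Q_j$ gives a projection $Q_j'\leq Q_j$ with $\tau(Q_j')=\tau(R')$ and $\tau(Q_j'T)=\tau(R')y_j$. Choose $W_j$ with $W_j^*W_j=R'$ and $W_jW_j^*=Q_j'$.

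By Lemma \ref{lem:lyapunov} again, there is a partition $Z_0,\ldots,Z_m$ of $R'$ in $\A$ such that $\tau(Z_lS)=\tau(S)/(m+1)$ for all the operators $S=W_i^*T_kW_j$. Let $\zeta$ be a primitive $(m+1)$-th root of unity, put $Z=\sum_l\zeta^lZ_l$, and replace $W_j$ by $W_jZ^j$. We then have
\[
\tau(W_i^*TW_j)=\delta_{ij}\tau(R')y_j.
\]
Apply Lemma \ref{lem:WFY} in $R'\fM R'$ to the operators $W_i^*T_kW_j$. The resulting partition is conjugate, by a unitary of $R'\fM R'$, to a partition $(R_\alpha)$ in $\A R'$. After multiplying every $W_j$ on the right by this unitary, we obtain
\[
R_\alpha W_i^*TW_jR_\alpha=\delta_{ij}y_jR_\alpha.
\]
Put $V=\sum_jW_jB_j^{1/2}$. Then $V^*V=R'$ and $VV^*\leq\sum_jQ_j'$. Since the $B_j$ commute with $R_\alpha$, we get $R_\alpha V^*TVR_\alpha=\sum_jy_jB_jR_\alpha=AR_\alpha$. This proves (1).

\emph{Step 3: the remainder.} Put $R''=R-R'$, $G=\sum_jQ_j'-VV^*$ and $g_j=\tau(R')-\tau(B_jR')\geq0$. By (1) we have $\tau(V^*TV)=\tau(AR')$, and hence
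\[
\tau(G)=\sum_jg_j,\qquad\tau(GT)=\sum_jg_jy_j.
\]
Consider the triples
\[
\Big(\Big(B_j-\frac{g_j}{\tau(R'')}\Big)R'',\ Q_j-Q_j',\ y_j\Big),\qquad 0\leq j\leq m,
\]
together with, if $G\neq0$, the triple
\[
\Big(\frac{\tau(G)}{\tau(R'')}R'',\ G,\ \frac{\tau(GT)}{\tau(G)}\Big).
\]
The first entries are positive because $g_j/\tau(R'')\leq\tau(R')/\tau(R'')=1/(2d+2)$. The traces match because $\tau(B_jR'')-g_j=\tau(B_j)-\tau(R')$. By the formulas for $\tau(G)$ and $\tau(GT)$, the first entries have sum $R''$, and their sum weighted by the third entries is $AR''$. These triples therefore form a scheme for $(R'',Q-VV^*)$.
\end{proof}

\begin{thm}\label{thm:pinching}
If there is a scheme for $(I,I)$, then $A$ is a pinching of $U^*TU$ for some unitary $U\in\fM$.
\end{thm}
\begin{proof}
Iterate Lemma \ref{lem:step}. This gives partial isometries $V_1,V_2,\ldots$ with orthogonal ranges and with orthogonal initial projections in $\A$. The trace of the remainder decreases geometrically, so $U=\sum_nV_n$ is an isometry, and hence a unitary. The partitions from the successive steps together exhibit $A$ as a pinching of $U^*TU$.
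\end{proof}

\subsection{Infinite factors}

In the absence of a trace, we must ensure by hand that the isometry we construct is onto. We do this by absorbing the whole remainder at each step.

\begin{lem}\label{lem:purelyinfinite}
Let $\A$ be a diffuse MASA in a $\sigma$-finite factor $\fM$, and suppose every non-zero projection of $\A$ is infinite in $\fM$. Let $(A_k)_{k=1}^n$ be a partition of unity in $\A$ with $A_k\geq\delta I$ for some $\delta>0$. Then $(A_k)$ is a pinching of a partition $(P_k)$ of $I$.
\end{lem}
\begin{proof}
Fix $r\geq3$ with $2/(r-1)\leq\delta$; the indices $l,l'$ range over $1,\ldots,r$. Choose a partition of $I$ into non-zero projections $R_{m,l}\in\A$, $m\geq1$, and isometries $W_{m,l}$ with these range projections. Also choose isometries $S_{k,m,l}$, $m\geq0$, whose range projections form a partition of $I$. Put
\[
P_k=\sum_{m,l}S_{k,m,l}S_{k,m,l}^*,\qquad F_m=\sum_{k,l}S_{k,m,l}S_{k,m,l}^*.
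\]
We construct isometries $V_{m,l}$, $m\geq1$, with orthogonal ranges and with
\[
V_{m,l}^*P_kV_{m,l}=W_{m,l}^*A_kW_{m,l}.
\]
Writing $G_m=\sum_{j\leq m}\sum_lV_{j,l}V_{j,l}^*$ and $G_0=0$, we also require that $F_0+\cdots+F_{m-1}\leq G_m$ and that $F_0+\cdots+F_m-G_m$ be an infinite projection.

At step $m$, let $S$ be an isometry with range projection $F_0+\cdots+F_{m-1}-G_{m-1}$. Put $B_k=S^*P_kS$, $A_{k,l}=W_{m,l}^*A_kW_{m,l}$, $D_k=\sum_lA_{k,l}-B_k$, and
\[
C_{k,l}=\frac r{r-2}\Big(A_{k,l}-\frac{B_k}r-\frac{D_k}{r(r-1)}\Big).
\]
The choice of $r$ gives $C_{k,l}\geq0$. Also $\sum_kC_{k,l}=I$ and $\sum_lC_{k,l}=rD_k/(r-1)$. Thus the operators $S_l=\sum_kS_{k,m,l}C_{k,l}^{1/2}$ are isometries with orthogonal ranges under $F_m$. They satisfy $S_l^*P_kS_{l'}=\delta_{ll'}C_{k,l}$, and $S^*P_kS_l=0$ because $F_m$ commutes with $P_k$. Define
\[
V_{m,l}=r^{-1/2}S+S_l-\frac1r\sum_{l'}S_{l'}.
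\]
Then $V_{m,l}^*V_{m,l'}=\delta_{ll'}I$, the ranges are orthogonal to $G_{m-1}$, and
\[
V_{m,l}^*P_kV_{m,l}=\frac{B_k}r+\Big(1-\frac2r\Big)C_{k,l}+\frac1{r^2}\sum_{l'}C_{k,l'}=A_{k,l}.
\]
Since $\sum_lV_{m,l}=r^{1/2}S$, we have $G_m\geq F_0+\cdots+F_{m-1}$. The new remainder dominates the range projection of the isometry $r^{-1/2}\sum_lS_l$, so it is infinite. This completes the induction.

Now $U=\sum_{m,l}V_{m,l}W_{m,l}^*$ is unitary and $R_{m,l}U^*P_kUR_{m,l}=A_kR_{m,l}$. The projections $U^*P_kU$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carpenter}]
There is a partition of $I$ in $\A$ into projections that are $\sigma$-finite in $\fM$. Indeed, if $E$ is normal then it is faithful, since its support lies in $\A'\cap\fM=\A$, and we may use supports of normal states of $\A$. Refine the partition so that each member $R$ is either finite in $\fM$ or dominates no non-zero finite projection of $\A$. Refine it further so that each $A_kR$ is either zero or invertible in $\A R$. We work in each corner $R\fM R$ separately.

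If $R$ is infinite, apply Lemma \ref{lem:purelyinfinite} to the non-zero $A_kR$. If $R$ is finite, the corner is a II$_1$ factor. Choose a partition $(Q_k)$ of $R$ such that $Q_k$ and $A_kR$ have the same trace in the corner. With $e_k$ the standard basis of $\bR^n$, the triples $(A_kR,Q_k,e_k)$ form a scheme for $T=(Q_k)$ and $A=(A_kR)$, so Theorem \ref{thm:pinching} applies.

Summing over the corners, we obtain a partition $(P_k)$ of $I$ with $R_\alpha P_kR_\alpha=A_kR_\alpha$ for some partition $(R_\alpha)$ of $I$ in $\A$. Hence $E(P_k)=A_k$, and $\tau(P_k)=\sum_\alpha\tau(R_\alpha P_kR_\alpha)=\tau(A_k)$ for every normal trace.
\end{proof}

For II$_1$ factors, the following is the conjecture in \cite[Section 1]{MR}.

\begin{cor}\label{cor:MR}
In the setting of Theorem \ref{thm:carpenter}, let $B_1,\ldots,B_n\in\A$ be arbitrary positive contractions. Then there are commuting projections $Q_1,\ldots,Q_n$ with $E(Q_k)=B_k$.
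\end{cor}
\begin{proof}
Apply the theorem to the operators $A_J=\prod_{k\in J}B_k\prod_{k\notin J}(I-B_k)$, where $J\subseteq\{1,\ldots,n\}$, and put $Q_k=\sum_{J\ni k}P_J$.
\end{proof}

\section{Schur-Horn Type Theorems for Normal Operators}\label{sec:SH}

We begin with a consequence of Theorem \ref{thm:carpenter} that will be used in types I$_\infty$ and III.

\begin{lem}\label{lem:faces}
Let $\A$ be a diffuse MASA in a $\sigma$-finite factor, let $\Sigma\subseteq\bC$ be compact, and put $K=\conv\Sigma$. Suppose $A\in\A$ has spectrum in $K$. Let $\Sigma_A$ be the set of $z\in\Sigma$ such that, for every open $G\ni z$, the spectral projection of $A$ for $\{w\in K\mid F(w)\cap\Sigma\cap G\neq\emptyset\}$ is non-zero. Then $A=E(N')$ for a normal operator $N'$ with spectrum $\Sigma_A$.
\end{lem}
\begin{proof}
A compact convex set in the plane is the disjoint union of its set of extreme points and the relative interiors of countably many faces of positive dimension. On the spectral projection of $A$ for the extreme points, which belong to $\Sigma$, put $N'=A$.

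Let $F$ be a face of positive dimension with $R_F:=\chi_{\ri F}(A)\neq0$, and let $(z_k)$ be a dense sequence in $F\cap\Sigma$. For large $n$, the sets $\ri\conv\{z_1,\ldots,z_n\}$ increase with union $\ri F$. Since $\A$ is diffuse, $R_F$ has a partition $(R_n)$ in $\A$, with infinitely many non-zero members, such that on $R_n$ the function $A$ takes values in $\ri\conv\{z_1,\ldots,z_n\}$. Lemma \ref{lem:tilt}, applied to $\frac1n\sum_{k\leq n}\delta_{z_k}$, gives $AR_n=\sum_{k\leq n}z_kA_k$, where the $A_k$ are strictly positive on $R_n$ with sum $R_n$. Take projections $P_k$ from Theorem \ref{thm:carpenter} in this corner, and put $N'R_n=\sum_{k\leq n}z_kP_k$. If $R_n\ne0$ then every $P_k$ is non-zero, so $N'R_F$ has spectrum $F\cap\Sigma$ in its corner.

The direct sum $N'$ of these operators has $E(N')=A$. Its spectrum is the closure of the union of the spectra of the summands, which is $\Sigma_A$.
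\end{proof}

\subsection{Type I$_\infty$ factors}

We use two classical facts. First, every conditional expectation onto a continuous MASA of $\B(\H)$ annihilates the compact operators \cite[Remark 5]{KaSi}. Second, by the Weyl-von Neumann-Berg theorem, a normal operator is a compact perturbation of a diagonalizable operator with eigenvalues in its spectrum, and $\O(N)$ consists of the normal operators having the same essential spectrum as $N$ and the same multiplicities outside it \cite[Section II.4]{D}.

\begin{proof}[Proof of Theorem \ref{thm:infinite}(1)]
Necessity holds because $E$ factors through the Calkin algebra, as in \cite[Theorem 1.2]{KS}. Conversely, suppose $\sigma(A)\subseteq\conv\sigma_e(N)$. Choose a partition of $I$ into non-zero projections $R_1,R_2,\ldots\in\A$. By Lemma \ref{lem:faces}, each $AR_n$ is the expectation of a normal operator on $R_n\H$ with spectrum in $\sigma_e(N)$. After a compact perturbation, this is a diagonalizable operator $D_n$ with eigenvalues in $\sigma_e(N)$.

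Let $(z_n)$ list the points of $\sigma(N)\setminus\sigma_e(N)$ according to multiplicity, together with each point of a countable dense subset of $\sigma_e(N)$ infinitely often. Change one diagonal entry of $D_n$ to $z_n$. We still have $E(D_n)=AR_n$, so $N'=\bigoplus_nD_n$ satisfies $E(N')=A$. By construction $N'\in\O(N)$.
\end{proof}

\subsection{Type II$_1$ factors}

Throughout this subsection $\fM$ is a II$_1$ factor.

\subsubsection{Regular kernels}

Here $N$ is a commuting $d$-tuple, and no separability is needed. We call a kernel $\rho$ \emph{regular} if, outside a null set, the affine hull of $\supp\rho_x$ takes only countably many values.

\begin{lem}\label{lem:smoothing}
Let $\rho$ be a kernel for $A$, and suppose that on a set $S$ the affine hull of $\supp\rho_x$ is a fixed subspace of dimension $m$. Then, up to a null set, $S$ is a countable disjoint union of sets $S_j$ of positive measure with the following property. If $\sigma_j$ is the average of $\rho_x$ over $S_j$, there are probability measures $\sigma_{j,0},\ldots,\sigma_{j,m}\geq\sigma_j/2$ and non-negative functions $B_{j,0},\ldots,B_{j,m}$ on $S_j$ with sum $1$, such that the measures
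\[
\rho_x'=\sum_iB_{j,i}(x)\sigma_{j,i}\qquad(x\in S_j)
\]
have barycentre $A(x)$ and average $\sigma_j$.
\end{lem}
\begin{proof}
The case $m=0$ is trivial. Otherwise identify the subspace with $\bR^m$, and let $\Delta>0$ be the diameter of a compact set carrying all the $\rho_x$. Choose the $S_j$ so that on $S_j$ the covariance matrix of $\rho_x$ is at least some $c_j>0$, and $A$ takes values in a simplex of diameter at most $c_j/(2\Delta)$. Fix $j$, and let $b_0,\ldots,b_m$ be the vertices of this simplex.

The barycentre $a$ of $\sigma_j$ lies in the simplex, and the covariance matrix $\Gamma$ of $\sigma_j$ is at least $c_j$. For $b$ in the simplex put
\[
d\sigma^b(w)=\big(1+\langle\Gamma^{-1}(b-a),w-a\rangle\big)\,d\sigma_j(w).
\]
The density is at least $1/2$, and $\sigma^b$ is a probability measure with barycentre $b$ which depends affinely on $b$. Let $\sigma_{j,i}=\sigma^{b_i}$, and let $B_{j,i}(x)$ be the barycentric coordinates of $A(x)$. Then $\rho_x'=\sigma^{A(x)}$, whose average is $\sigma^a=\sigma_j$.
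\end{proof}

\begin{thm}\label{thm:regular}
If there is a regular kernel for $(A,N)$, then $A\in\D_\A(N)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:smoothing}, there is a kernel for $(A,N)$ of the form $\sum_iB_i(x)\sigma_i$, where $(B_i)$ is a partition of unity in $\A$ with non-zero members. Then $\nu_N=\sum_i\tau(B_i)\sigma_i$. Let $y_i$ be the barycentre of $\sigma_i$, and put $h_i=\tau(B_i)\,d\sigma_i/d\nu_N$. The triples $(B_i,h_i(N),y_i)$ form a scheme for $(I,I)$ with $T=N$. Apply Theorem \ref{thm:pinching}.
\end{proof}

\begin{cor}\label{cor:regular}
Suppose $A\prec N$.
\begin{enumerate}
\item If $N$ is diagonalizable, then $A\in\D_\A(N)$.
\item If $\sigma(N)$ lies on a line, then $A\in E(\O(N))$.
\item In all cases $(1-t)A+t\tau(N)I\in\D_\A(N)$ for $0<t\leq1$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\rho$ be a kernel for $(A,N)$. In case (1), the affine hull of $\supp\rho_x$ is spanned by finitely many atoms of $\nu_N$, so $\rho$ is regular. In case (2), let $P\in\A$ correspond to the set where $\rho_x$ is a point mass. On the complement $\rho$ is regular. Hence $A(I-P)=E(N_2)$ for a tuple $N_2$ in the corner of $I-P$ whose distribution is the average of $\rho_x$ over that complement, and $AP+N_2\in\O(N)$. For (3), use the regular kernel $(1-t)\rho_x+t\nu_N$.
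\end{proof}

Part (2) recovers Ravichandran's theorem \cite{R}, and part (3) sharpens the approximate theorem of \cite{MR}. Part (1) shows that the closure can be removed from \cite[Theorem 1.3]{KS}: if $\sigma(N)$ consists of three non-collinear points, then barycentric coordinates give
\[
\D_\A(N)=\{A\in\A\mid\tau(A)=\tau(N),\ \sigma(A)\subseteq\conv\sigma(N)\}.
\]

\subsubsection{Arbitrary normal operators}

From now on $\fM$ has separable predual. The source of the obstruction in Theorem \ref{thm:main} is the following rigidity phenomenon.

\begin{lem}\label{lem:lines}
Let $N$ be normal with spectral kernel $\pi$, and let $P\in\A$ correspond to a subset $S$ of $X_1(\pi)$. Then $PNP$ commutes with every bounded Borel function of $L$ on $S$.
\end{lem}
\begin{proof}
A line in $\bC$ has a unique equation $\bar w=sw+t$ with $|s|=1$, and then $\bar st+\bar t=0$. Regard the coefficients of $L(x)$ as elements $s,t\in\A P$. By \eqref{eq:isometry}, and then by taking adjoints,
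\[
N^*P=NPs+t,\qquad PN^*=sPN+t.
\]
Put $B=PNP$ and $C=PN^2P$. Compressing the two identities gives $Bs+t=B^*=sB+t$, so $B$ commutes with $s$. They also give
\[
PNN^*P=Cs+Bt,\qquad PN^*NP=sC+tB.
\]
By normality, $D:=Bt-tB$ equals $sC-Cs$. Since $D$ commutes with the unitary $s$ of the corner, so does $D^*$. Hence $\tau(D^*D)=\tau((D^*s-sD^*)C)=0$. Thus $B$ commutes with $s$ and $t$, and also with $s^*$ and $t^*=-s^*t$.
\end{proof}

The operator $N$ may still connect the collinear part of its spectral kernel with the non-collinear part. We show next that such connections can be used to enlarge the non-collinear part.

\begin{lem}\label{lem:maximal}
Let $N$ be normal with $E(N)=A$ and spectral kernel $\pi$. There is a kernel $\rho$ for $(A,N)$ such that $\rho=\pi$ outside $X_2(\rho)$, and such that $N$ commutes with $P_\rho$ and $NP_\rho\in\fN_\rho$.
\end{lem}
\begin{proof}
Let $\K$ be the set of kernels $\rho$ for $(A,N)$ that agree with $\pi$ almost everywhere outside $X_2(\rho)$. It contains $\pi$. It is closed under countable convex combinations with positive weights, and the set $X_2$ of such a combination contains that of each term. Hence there is $\rho\in\K$ maximizing $\mu(X_2(\rho))$, and we may assume that $\rho\geq\pi/2$. Write $X_j=X_j(\rho)$ and $Y=Y(\rho)$, and let $P_j$ and $P_Y$ be the corresponding projections.

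By \eqref{eq:isometry}, $NP_0=AP_0$ and $N^*P_0=A^*P_0$, so $N$ commutes with $\A P_0$. By Lemma \ref{lem:lines}, $P_1NP_1$ commutes with all bounded Borel functions of $L$, including $P_Y$. It therefore remains to prove that
\begin{equation}\label{eq:noconnection}
P_2NP_Y=P_2N^*P_Y=0.
\end{equation}

Apply Lemma \ref{lem:smoothing} to $S=X_2$, obtaining sets $S_j$, measures $\sigma_j$, and a kernel $\rho'$ which equals $\rho$ outside $X_2$. The measures $\sigma_j$ have non-collinear support, so $\rho'\in\K$ and $X_2(\rho')=X_2$. Fix $j$, and put $K_j=\conv\supp\sigma_j$. For $x\in Y$ let $J(x)$ be the open segment $\ri\conv\supp\pi_x$.

We claim that $J(x)$ misses the interior of $K_j$ for almost every $x\in Y$. If not, there are a rational $q\in(0,1)$ and a set $Y'\subseteq Y$ of positive measure on which the point $b(x)$ dividing $J(x)$ in proportion $q$ is interior to $K_j$. Lemma \ref{lem:tilt} gives probability measures $\alpha_x$ and $\beta_x$ with barycentre $b(x)$, equivalent to $\pi_x$ and $\sigma_j$ respectively. After shrinking $Y'$, there is a constant $c$ with $\alpha_x\leq c\pi_x$ and $\beta_x\leq c\sigma_j$ on $Y'$. Put $\epsilon=\mu(S_j)/(4c)$ and
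\[
\rho_x''=\begin{cases}
\pi_x+\epsilon(\beta_x-\alpha_x)&\text{if }x\in Y',\\[2pt]
\rho_x'+\dfrac{\epsilon}{\mu(S_j)}\displaystyle\int_{Y'}(\alpha_{x'}-\beta_{x'})\,d\mu(x')&\text{if }x\in S_j,\\[6pt]
\rho_x'&\text{otherwise.}
\end{cases}
\]
This changes neither the masses, nor the barycentres, nor the average over $X$. Moreover $\rho_x''\geq\epsilon\beta_x$ on $Y'$ and $\rho_x''\geq\sigma_j/4$ on $S_j$. Hence $\rho''\in\K$ and $X_2(\rho'')=X_2\cup Y'$, which contradicts maximality and proves the claim.

Only countably many lines contain a non-degenerate segment of $\partial K_j$, and by the definition of $Y$, the line $L(x)$ is not one of them for almost every $x\in Y$. Together with the claim, this shows that the closure of $J(x)$ meets $K_j$ in at most one point. So there is $B\in\A P_Y$ such that the restriction of $\pi_x$ to $K_j$ is concentrated at $B(x)$ for almost every $x\in Y$. With $F=\chi_{K_j}(N)$, formula \eqref{eq:isometry} gives
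\[
FNP_Y=FB,\qquad FN^*P_Y=FB^*.
\]
Let $R\in\A$ correspond to $S_j$. Since $\rho\geq\pi/2$, the measure $\pi_x$ is carried by $K_j$ for almost every $x\in S_j$, so $RF=R$. Therefore $RNP_Y=RFB=RB=0$, and likewise $RN^*P_Y=0$. Summing over $j$ gives \eqref{eq:noconnection}.
\end{proof}

In the next proof we use the standard theory of direct integrals, including the principle that a Borel relation between standard Borel spaces with non-empty sections has a measurable selection \cite[Chapter 14]{KR}. The MASA $\A P_\rho$ of $\fN_\rho$ decomposes into MASAs $\A_z\subseteq\fN_z$, which are the $L^\infty$-spaces of the fibres over $Z$. The trace and the expectation decompose accordingly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Suppose $A=E(N')$ for a unitary conjugate $N'$ of $N$, and take $\rho$ from Lemma \ref{lem:maximal} applied to $N'$. On $X_0(\rho)\cup Y(\rho)$ it agrees with the spectral kernel of $N'$. For $C$ in the centre of $\fN_\rho$ and continuous $f$, we thus have
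\[
\tau(Cf(N'))=\int C(x)\int f\,d\rho_x\,d\mu(x).
\]
This says that $N'P_\rho$ has distribution $\rho_z$ in almost every $\fN_z$.

Conversely, suppose $\rho$ and $N'$ are given, and write $P=P_\rho$ and $N'P=\int^\oplus N_z\,dz$. Outside $X_0(\rho)\cup Y(\rho)$, the kernel $\rho$ is regular, and its average is the distribution of $N'(I-P)$ in its corner. Theorem \ref{thm:regular} gives a unitary of this corner conjugating $N'(I-P)$ to an operator with expectation $A(I-P)$.

For almost every $z$, the restriction of $\rho$ to the fibre above $z$ is a kernel for $(A_z,N_z)$, where $A_z$ is the component of $AP$. We claim that $A_z\in\D_{\A_z}(N_z)$. If the fibre lies in $X_0(\rho)$, then $\fN_z=\bC$ and $N_z=A_z$. Otherwise $L$ is constant on the fibre, because $\L_\rho$ is central in $\fN_\rho$. If $\fN_z$ is of type II$_1$, the restricted kernel is regular and Theorem \ref{thm:regular} applies. If $\fN_z\cong\M_n(\bC)$, the eigenvalues of $N_z$ lie on a line, and the kernel expresses $A_z$ as the image of the eigenvalue list under a doubly stochastic matrix. After an affine change of variable, Horn's theorem \cite{H} applies. This proves the claim.

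The requirement on a unitary $U_z\in\fN_z$ is that $U_z^*N_zU_z-A_z$ be orthogonal to $\A_z$. Testing against countably many measurable fields shows that this is a Borel condition, so the $U_z$ can be chosen measurably. Adding $\int^\oplus U_z\,dz$ to the unitary of the other corner, we conclude that $A\in\D_\A(N')=\D_\A(N)$.

(2) Necessity follows from (1), applied to an element of $\O(N)$, because the distribution of a normal $n\times n$ matrix is an average of $n$ point masses. Conversely, under the stated condition almost every $\fN_z$ contains a normal operator $N_z$ with distribution $\rho_z$. This is a Borel condition on $*$-moments, so we can choose the $N_z$ measurably, and they are uniformly bounded. Add to $\int^\oplus N_z\,dz$ a normal operator in the corner of $I-P_\rho$ whose distribution is the average of the remaining $\rho_x$. The sum $N'$ lies in $\O(N)$, and $A\in\D_\A(N')$ by (1).
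\end{proof}

\begin{example}
Let $A\in\A$ be self-adjoint and uniformly distributed on $[0,1]$, and let $N$ be uniformly distributed on the two segments $[0,1]\pm i$. Since $A$ and $\operatorname{Re}N$ have the same second moment, the only kernel for $(A,N)$ is $\rho_x=\frac12(\delta_{A(x)+i}+\delta_{A(x)-i})$. Here $Y(\rho)=X$ and $\fN_\rho=\{A\}'\cap\fM$. Hence $A\in E(\O(N))$ if and only if $\{A\}'\cap\fM$ has no summand of type I$_n$ with $n$ odd. The case $n=1$ is essentially the obstruction found in \cite{MR}.
\end{example}

\begin{example}
Every diffuse von Neumann subalgebra of the generator MASA $\A$ of $L(\mathbb F_2)$ has relative commutant $\A$ \cite{P}. Thus $\fN_\rho=\A P_\rho$ for every kernel, and $A\in E(\O(N))$ if and only if $Y(\rho)$ is null for some kernel $\rho$ for $(A,N)$. The latter condition is sufficient for every MASA.
\end{example}

\subsubsection{When majorization suffices}

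It remains to produce unattainable diagonals for the operators excluded in Theorem \ref{thm:dichotomy}. We use the ham sandwich theorem in the following form: given two compactly supported finite measures on the plane, there is a line such that each of its open sides carries at most half of each measure. This follows from the version for absolutely continuous measures by smoothing and taking a limit of lines.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The sets $\D_\A(N)$ and $E(\O(N))$ consist of tuples majorized by $N$, so Corollary \ref{cor:regular} gives sufficiency in both parts. For necessity, suppose that the non-atomic part $\nu_c$ of $\nu=\nu_N$ is non-zero.

(1) Choose tuples $A$ and $A'$ in $\A$ with distribution $\nu$ and with the same spectral projection $R$ for the complement of the atoms of $\nu$. We can arrange that $AR$ generates $\A R$ while $A'R$ generates a proper subalgebra. Then $A$ and $A'$ are majorized by $N$, but they are not unitarily equivalent, since only the first generates a MASA of $R\fM R$. If $A=E(U^*NU)$, equality of the $2$-norms forces $A=U^*NU$, and the same holds for $A'$. So at least one of them lies outside $\D_\A(N)$.

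(2) Suppose also that $\sigma(N)$ is not collinear, and assume first that $d=2$. There are disjoint Borel sets $B_1,B_2$ of positive $\nu$-measure such that $\nu(B_1\cap L)=0$ for every line $L$ meeting $\conv B_2$. Indeed, if $\nu_c$ charges a line, let $B_1$ be that line with the atoms of $\nu$ removed, and let $B_2$ be a disc of positive measure disjoint from the line. Otherwise, any two disjoint sets of positive measure containing no atoms will do. Put $F_i=\chi_{B_i}(N)$, and let $\B$ be a MASA containing $N$.

We construct projections $Q_s\in\B$, indexed by finite binary words, with $Q_\emptyset=I$, $Q_s=Q_{s0}+Q_{s1}$ and
\begin{equation}\label{eq:bisect}
\tau(Q_sF_i)=2^{-|s|}\tau(F_i)\qquad(i=1,2).
\end{equation}
Given $Q_s$, apply the ham sandwich theorem to the two measures $\tau(Q_sF_i\chi_{(\cdot)}(N))$. The resulting line $\{\ell=0\}$ meets $\conv B_2$, so it is null for the first measure, which it therefore bisects. Choose a second affine coordinate $\ell'$, with common zero $w_0$ of $\ell$ and $\ell'$, so that
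\[
H=\{\ell>0\}\cup\{\ell=0,\ \ell'>0\}
\]
carries at most half of the second measure and $H\cup\{w_0\}$ carries at least half. Since $\B$ is diffuse, there is a projection $Q_{s0}\in\B$ satisfying \eqref{eq:bisect} with
\[
Q_s\chi_H(N)\leq Q_{s0}\leq Q_s\chi_{H\cup\{w_0\}}(N).
\]

Let $\C$ be the von Neumann algebra generated by the $Q_s$, with trace-preserving expectation $E_\C$, and let $G$ be the unit of its diffuse part. By \eqref{eq:bisect}, the minimal projections of $\C$ are orthogonal to $F_1$, so $F_1\leq G$. Also by \eqref{eq:bisect}, $\tau(CF_1)/\tau(F_1)=\tau(CF_2)/\tau(F_2)$ for all $C\in\C$. This equality fails for $C=F_1$, so $F_1\notin\C$. Hence $NG\notin\C$.

As $\A$ is diffuse with separable predual, there is a trace-preserving unital embedding $\theta:\C\to\A$ with $\theta(\C G)=\A\theta(G)$. Put $\Phi=\theta\circ E_\C$ and $A=\Phi(N)$, so that $A\prec N$. Suppose $A=E(N')$ with $N'\in\O(N)$, and write $R_s=\theta(Q_s)$. Then $\tau(R_sN')=\tau(Q_sN)$ for all $s$. We show by induction that $R_s$ commutes with $N'$ and that
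\begin{equation}\label{eq:samelaw}
\tau(R_sf(N'))=\tau(Q_sf(N))\quad\text{for all bounded Borel }f.
\end{equation}

Recall that for self-adjoint $S$ and a projection $R$, the equality $\tau(RS)=\tau(S_+)$ forces $\chi_{(0,\infty)}(S)\leq R\leq\chi_{[0,\infty)}(S)$. Assume the assertion for $s$, and let $\ell,\ell',H,w_0$ be as in the construction of $Q_{s0}$. Since $\ell$ is affine,
\[
\tau(R_{s0}\ell(N'))=\tau(Q_{s0}\ell(N))=\tau(Q_s\ell_+(N))=\tau(R_s\ell_+(N')).
\]
Hence $R_{s0}$ lies between $R_s\chi_{\{\ell>0\}}(N')$ and $R_s\chi_{\{\ell\geq0\}}(N')$. The same argument, with $\ell'$ in the corner of $R_s\chi_{\{\ell=0\}}(N')$, gives
\[
R_s\chi_H(N')\leq R_{s0}\leq R_s\chi_{H\cup\{w_0\}}(N').
\]
Thus $R_{s0}$ commutes with $N'$, and \eqref{eq:samelaw} holds for $s0$ because $\tau(R_{s0})=\tau(Q_{s0})$. The assertion for $s1$ follows by subtraction.

Consequently $N'\theta(G)$ commutes with the MASA $\A\theta(G)$ of its corner, and so belongs to it. Therefore $N'\theta(G)=A\theta(G)=\theta(E_\C(NG))$. By \eqref{eq:samelaw},
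\[
\|E_\C(NG)\|_2=\|N'\theta(G)\|_2=\|NG\|_2.
\]
This gives $NG\in\C$, a contradiction.

Finally, let $d>2$. For almost every linear map $\psi:\bR^d\to\bR^2$, the set $\psi(\sigma(N))$ is not collinear. For almost every $\psi$, the measure $\psi_*\nu_c$ also has no atoms, by Fubini's theorem applied to the event $\psi(w)=\psi(w')$ under $\nu_c\times\nu_c$. Fix such a $\psi$ and construct $\Phi$ for the pair $\psi(N)$. Then $\Phi(N)\prec N$. If $\Phi(N)=E(N')$ with $N'\in\O(N)$, then $\Phi(\psi(N))=E(\psi(N'))$ with $\psi(N')\in\O(\psi(N))$, which we have just ruled out.
\end{proof}

\subsection{Type II$_\infty$ factors}

For operators with finite spectrum, Theorem \ref{thm:carpenter} gives the answer at once.

\begin{thm}
Let $\fM$ be a $\sigma$-finite factor of type II$_\infty$ with faithful normal semifinite trace $\tau$, and suppose $\tau\circ E=\tau$. Let $N=\sum_{k=1}^nz_kQ_k$, where $(Q_k)$ is a partition of $I$. Then $\D_\A(N)$ consists of the operators $\sum_kz_kA_k$, where $(A_k)$ is a partition of unity in $\A$ with $\tau(A_k)=\tau(Q_k)$ for all $k$.
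\end{thm}
\begin{proof}
Given a unitary $U$, take $A_k=E(U^*Q_kU)$. Conversely, given $(A_k)$, the projections $P_k$ from Theorem \ref{thm:carpenter} satisfy $\tau(P_k)=\tau(Q_k)$. They are therefore equivalent to the $Q_k$, so $\sum_kz_kP_k$ is unitarily equivalent to $N$.
\end{proof}

\subsection{Type III factors}

In a $\sigma$-finite factor of type III, $\O(N)$ consists of the normal operators with spectrum $\sigma(N)$. To see that two such operators are approximately unitarily equivalent, divide $\sigma(N)$ into finitely many small Borel sets with non-empty interior in $\sigma(N)$, and use the equivalence of all non-zero projections.

\begin{proof}[Proof of Theorem \ref{thm:infinite}(2)]
With $\Sigma=\sigma(N)$, the second condition says that $\Sigma_A=\Sigma$. Sufficiency is therefore Lemma \ref{lem:faces}.

Conversely, let $A=E(N')$ with $N'\in\O(N)$. Write $\A=L^\infty(X,\mu)$. Since $E$ is normal, there are probability measures $\pi_x$ on $\Sigma$ with $E(f(N'))(x)=\int f\,d\pi_x$ for bounded Borel $f$. The barycentre of $\pi_x$ is $A(x)$, so $A(x)\in K$ and $\pi_x$ is carried by $F(A(x))\cap\Sigma$. If an open set $G$ meets $\Sigma$, then $\chi_G(N')\neq0$. As $E$ is faithful, $\pi_x(G)>0$ on a set of positive measure, and on that set $F(A(x))\cap\Sigma\cap G\neq\emptyset$.
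\end{proof}

\end{document}
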